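\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\HdR}{\mathbf{H}_{\mathrm{dR}}}
\newcommand{\hG}{\hat{\mathbb{G}}_{\mathrm{a}}}
\newcommand{\hq}{{\hat{q}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Differential characters and quasi-logarithms]
{Differential characters of Drinfeld modules and quasi-logarithms}
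\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the two main theorems of Borger and
Saha on differential characters of Drinfeld modules. They say that the
characters are freely generated, integrally, by a single element under
Frobenius, and that they give rise to an $F$-crystal mapping to de Rham
cohomology. We identify the module of characters with the annihilator of the
logarithm in a finite free module with a semi-linear operator. The first
theorem then follows from Nakayama's lemma, and the second from an explicit
formula.
\end{abstract}

\maketitle

\section{Introduction}

A differential character of a commutative group scheme is an additive function
on one of its jet spaces. The first examples were built by Manin~\cite{Ma} from
the Picard--Fuchs equations of abelian varieties over function fields.
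Buium~\cite{Bu95} found their $p$-adic counterparts, with a Fermat quotient in
place of the derivation. He proved that, once $p$ is inverted, all differential
characters of an elliptic curve come from a single one by applying Frobenius
and taking linear combinations. Borger and Saha~\cite{BS} carried the theory
over to Drinfeld modules. There they proved the same statement with no
denominators, and they attached to each Drinfeld module an $F$-crystal which
maps to its de Rham cohomology.

The purpose of this paper is to give a simpler proof of these two results, in
the generality in which they are stated in~\cite{BS}. The coefficient ring, the
prime and the rank are arbitrary, $q=2$ is allowed, and the residue field of
the base need not be perfect.

\medskip

To state them, let $E$ be a Drinfeld $A$-module over a complete discrete
valuation ring $R$ with uniformizer $\pi$ and Frobenius lift $\phi$. (Precise
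conventions are in sections~\ref{sec-notation} and~\ref{sec-jets}.) Let $J^nE$
be its $n$-th arithmetic jet space, and put
$$
\bX_n(E)=\Hom_A(J^nE,\hG),\qquad \bX_\infty(E)=\varinjlim\bX_n(E).
$$
The Frobenius maps $\phi\colon J^{n+1}E\to J^nE$ make $\bX_\infty(E)$ a left
module over the twisted polynomial ring $R\{\phi^*\}$. One says that $E$
\emph{splits at $m$} if $m$ is the least integer with $\bX_m(E)\neq0$.

\begin{theorem}[Borger--Saha]\label{thm-gen}
A Drinfeld module $E$ of rank $r$ splits at some $m$ with $1\leq m\leq r$. The
$R$-module $\bX_m(E)$ is free on one element $\Theta_m$, and the natural map
$$
R\{\phi^*\}\otimes_R\bX_m(E)\longrightarrow\bX_\infty(E)
$$
is an isomorphism. More precisely, $\bX_n(E)$ has the $R$-basis
$\Theta_m,\dots,(\phi^*)^{n-m}\Theta_m$ for every $n\geq m$.
\end{theorem}

For the second result, let $i\colon N^n\to J^nE$ be the kernel of the
projection to $E$, and put $\bY(E)=\varinjlim\Hom_A(N^n,\hG)$. The lateral
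Frobenius $\ff\colon N^{n+1}\to N^n$ gives a semi-linear operator $\ff^*$ on
$\bY(E)$. Pushing out $J^nE$ along a character of $N^n$ gives a map
$\partial\colon\bY(E)\to\Ext(E,\hG)$. Define
$$
\bH(E)=\bY(E)\big/\big(R\text{-span of }i^*\phi^*\bX_\infty(E)\big),
\qquad \bI(E)=\partial\,\bY(E).
$$

\begin{theorem}[Borger--Saha]\label{thm-crys}
The $R$-module $\bH(E)$ is free of rank $m$, and $\ff^*$ induces a semi-linear
operator on it. There is a canonical commutative diagram with exact rows
$$
\xymatrix{
0\ar[r]&\bX_m(E)\ar[r]^-{i^*}\ar[d]_-{\Upsilon}&
\bH(E)\ar[r]^-{\partial}\ar[d]^-{\Phi}&\bI(E)\ar[r]\ar@{^{(}->}[d]&0\\
0\ar[r]&\Lie(E)^*\ar[r]&\HdR(E)\ar[r]&\Ext(E,\hG)\ar[r]&0
}
$$
and $\ff^*$ descends to the image of $\Phi$.
\end{theorem}

The proof runs as follows. Let $\ell$ be the logarithm of $E$, and let $F$ be
the operator $f(x)\mapsto f^\phi(x^\hq)$ on additive power series. The class
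$\omega$ of $\ell$ lies in a module of quasi-logarithms, which is stable under
$F$ and free of rank at most $r$. Writing a character in ghost coordinates, and
using that $\ell$ is additive, we obtain an isomorphism
\begin{equation}\label{eq-dictionary}
\bX_\infty(E)\simeq\{P\in R\{F\}\mid P\omega=0\}.
\end{equation}
By Nakayama's lemma, this annihilator is generated by a monic polynomial $P_E$,
and that is theorem~\ref{thm-gen}. In the same terms, $\bH(E)$ is
$R\{F\}F/R\{F\}FP_E$, the operator $\ff^*$ is $F$, and $\Phi$ is
$P\mapsto\pi^{-1}P\omega$. Theorem~\ref{thm-crys} can be read off from this.

\medskip

In~\cite{BS}, the characters of $N^n$ are found by d\'evissage and the lateral
Frobenius, with separate estimates for $q=2$ and $q\geq3$. The generator
$\Theta_m$ is first constructed over $R[1/\pi]$. Its integrality is then proved
by applying Dieudonn\'e--Manin theory to $\bI(E)$ or to $\bH(E)$, according to
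whether a certain constant $\gamma$ vanishes. Pandit and Saha~\cite{PS1} gave a
second proof, which also covers abelian Anderson modules of higher dimension;
we do not treat those. They prove by a different method that $\bH(E)$ and the
module of primitive characters are finite and free, and they deduce the
generation theorem from this. Our proof of theorem~\ref{thm-gen} does not pass
through $\bH(E)$. It uses no lateral Frobenius, extensions of group schemes or
slopes, and it has no cases. It shares with the earlier proofs one finiteness
statement, that of de Rham cohomology, which goes back to Gekeler~\cite{Ge}. We
prove what we need of it in proposition~\ref{pro-finite}. Thus we assume only
the definition of Witt vectors and standard commutative algebra.

The tools are not new. In mixed characteristic, expressing a differential
character as a polynomial in Frobenius applied to a logarithm is an idea of
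Buium~\cite{Bu95,Bu97,Bu05}; the polynomial is called the Picard--Fuchs symbol
in~\cite{BM}. Twisted operators which make a logarithm integral are the basis
of Honda's theory~\cite{Ho}. Our module of quasi-logarithms and its Frobenius
are modelled on Katz's description of Dieudonn\'e modules~\cite{Ka}, and on the
treatment of formal modules by Hopkins and Gross~\cite{HG}, with restricted
power series in place of integral ones. The contribution here is the exact
integral identification~(\ref{eq-dictionary}) and the proof it leads to.

As a by-product, $\Phi$ identifies $\bH(E)$ with the $F$-stable submodule of
$\HdR(E)$ generated by $\pi^{-1}F\omega$ (corollary~\ref{cor-inj}). The
injectivity of $\Upsilon$, and hence of $\Phi$, is due to Pandit and
Saha~\cite{PS2}. A rational comparison of the same kind for abelian schemes is
due to Pandit~\cite{Pa}.

\section{Notation}\label{sec-notation}

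Let $A$ be the ring of functions regular away from a rational point on a
smooth, projective, geometrically connected curve over $\bF_q$. For $a\neq0$,
put $\deg a=\dim_{\bF_q}A/aA$. Fix a maximal ideal $\fp$ and an element
$t\in\fp\setminus\fp^2$, and write $\hq=|A/\fp|=q^d$.

Let $\theta\colon A\to R$ be an $A$-algebra which is a complete discrete
valuation ring with uniformizer $\pi=\theta(t)$. Denote its valuation, fraction
field and residue field by $v$, $K$ and $\kappa$. Let $\phi$ be an $A$-algebra
endomorphism of $R$ with $\phi(c)\equiv c^\hq\bmod\pi$. Since $\phi(\pi)=\pi$,
it extends to $K$ and preserves $v$. We write $R\{F\}\subset K\{F\}$ for the
twisted polynomial rings with $Fc=\phi(c)F$.

A power series is \emph{restricted} if its coefficients lie in $R$ and tend to
$0$. Let $L=K\{\{\tau\}\}$ be the ring of $\bF_q$-linear power series
$$
f=\sum_{j\geq0}f_j\tau^j,\qquad f(x)=\sum_{j\geq0}f_jx^{q^j},
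$$
with composition as the product, and let $M\subset L$ be the subring of
restricted series. Then $M$ is $\pi$-adically complete, and
$M/\pi M=\kappa\{\tau\}$ has no zero divisors. The submodules $L\tau$ and
$M\tau$ consist of the series with $f_0=0$. Applying $\phi$ to the coefficients
gives a ring endomorphism $f\mapsto f^\phi$ of $L$.

\section{Drinfeld modules and jet spaces}\label{sec-jets}

We recall the definitions of~\cite{BS} in coordinates. A Drinfeld module $E$ of
rank $r\geq1$ over $\Spf R$ is the $\pi$-adic formal additive group, with
coordinate $x$, together with an $\bF_q$-algebra map $A\to M$,
$a\mapsto\vp_a$. One requires that $\vp_a\in\theta(a)+M\tau$, and that
$\ker\vp_a$ be finite flat of degree $q^{r\deg a}$ for $a\neq0$. In particular,
the reduction $\bar\vp_t\in\kappa\{\tau\}$ has degree $r\deg t$. The symbol
$\hG$ denotes the formal additive group on which $a$ acts by the scalar
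$\theta(a)$.

The jet space is defined by $J^nE(B)=E(W_n(B))$, where $W_n(B)$ is the
$R$-algebra of $\pi$-typical Witt vectors of length $n+1$. Its functions are
the restricted series in the Witt coordinates $x_0,\dots,x_n$. The ghost
components
$$
w_j=x_0^{\hq^j}+\pi x_1^{\hq^{j-1}}+\cdots+\pi^jx_j
$$
are ring maps $W_n(B)\to B$ lying over $\phi^j\colon R\to R$. As they are
$\bF_q$-linear polynomials, the $\bF_q$-module structure of $J^nE$ is
coordinatewise. The action of $a\in A$ satisfies
\begin{equation}\label{eq-action}
w_j\circ a=\vp_a^{\phi^j}(w_j).
\end{equation}

The subgroup $N^n$ is given by $x_0=0$. For $j\geq1$, write
\begin{equation}\label{eq-y}
w_j=x_0^{\hq^j}+\pi y_j,\qquad y_j=x_1^{\hq^{j-1}}+\cdots+\pi^{j-1}x_j.
\end{equation}
So $y_1,y_2,\dots$ are the ghost components of $(x_1,x_2,\dots)$. The map
$\phi\colon J^{n+1}E\to J^nE$ is the Witt vector Frobenius in
$(x_0,x_1,\dots)$, and the \emph{lateral Frobenius} $\ff\colon N^{n+1}\to N^n$
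is the Witt vector Frobenius in $(x_1,x_2,\dots)$. On power series, they induce
the substitutions which act by $\phi$ on coefficients and satisfy
\begin{equation}\label{eq-shift}
\phi^*w_j=w_{j+1},\qquad \ff^*y_j=y_{j+1}.
\end{equation}

\section{Quasi-logarithms}\label{sec-quasi}

For $a\in A$ and $f\in L$, put
$$
\Delta_af=f\vp_a-\theta(a)f.
$$
The operators $\Delta_a$ are $K$-linear and commute with one another. They send
$L$ into $L\tau$ and $M$ into $M\tau$.

\begin{lemma}\label{lem-solve}
The map $L\to K\oplus L\tau$ given by $f\mapsto(f_0,\Delta_tf)$ is bijective.
\end{lemma}

\begin{proof}
Write $\vp_t=\sum a_j\tau^j$, where $a_0=\pi$. Then
\begin{equation}\label{eq-rec}
(\Delta_tf)_j=(\pi^{q^j}-\pi)f_j+\sum_{k<j}f_ka_{j-k}^{q^k},
\end{equation}
and for each $j\geq1$ this can be solved uniquely for $f_j$.
\end{proof}

The \emph{logarithm} of $E$ is the series $\ell$ with $\ell_0=1$ and
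$\Delta_t\ell=0$. It spans $\ker\Delta_t$. We have $\Delta_a\ell=0$ for all
$a$, because $\Delta_a\ell$ lies in $L\tau$ and is killed by $\Delta_t$. Define
the module of \emph{quasi-logarithms}, and its quotient, by
$$
Q=\{f\in L\mid f_0\in R\text{ and }\Delta_af\in M\text{ for all }a\in A\},
\qquad \bD=Q/M.
$$
Let $\omega\in\bD$ be the class of $\ell$. Finally, let $K\{F\}$ act on $L$ by
$$
Ff=f^\phi\tau^d,\qquad\text{that is,}\qquad (Ff)(x)=f^\phi(x^\hq).
$$

\begin{lemma}\label{lem-F}
Let $f\in Q$ and $P\in R\{F\}$.
\begin{enumerate}
\item The series $\pi^{-1}f(\pi x)$ is restricted.
\item The operator $F$ preserves $Q$ and $M$, and so acts on $\bD$. Also
$\Delta_a(P\ell)\in\pi M$ for all $a\in A$.
\item We have $P\omega=0$ if and only if $P\ell\in\pi M$. In particular,
$\omega\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Induction using~(\ref{eq-rec}) gives $v(f_j)\geq-j$. So the coefficient of
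$x^{q^j}$ in $\pi^{-1}f(\pi x)$ has valuation at least $q^j-1-j$, which is
non-negative and tends to infinity.

(2): Clearly $F$ preserves $M$ and $\pi M$. Since $\phi$ lifts the $\hq$-th
power map, we have $\tau^d\vp_a-\vp_a^\phi\tau^d=\pi g$ for some $g\in M$.
Therefore, by (1),
$$
\Delta_a(Ff)-F(\Delta_af)=f^\phi\pi g=\pi\,(\pi^{-1}f\pi)^\phi g\in\pi M.
$$
This shows that $Ff\in Q$. It also shows, by induction starting from
$\Delta_a\ell=0$, that $\Delta_a(F^j\ell)\in\pi M$ for all $j$.

(3): By definition, $P\omega=0$ means $P\ell\in M$. If this holds, then
reducing $\Delta_t(P\ell)\in\pi M$ modulo $\pi$ gives
$\overline{P\ell}\,\bar\vp_t=0$ in $\kappa\{\tau\}$. Hence $P\ell\in\pi M$. The
converse is trivial. Since $\ell_0=1$, we have $\ell\notin\pi M$, and so
$\omega\neq0$.
\end{proof}

\begin{proposition}\label{pro-finite}
The $R$-module $\bD$ is free of rank at most $r$.
\end{proposition}

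\begin{proof}
Put $e=r\deg t$ and $U=\kappa\{\tau\}\tau$. The Dedekind domain
$A_\kappa=A\otimes_{\bF_q}\kappa$ acts on $U$, with $\kappa$ acting on the left
and $a\in A$ by right multiplication by $\bar\vp_a$. Comparing degrees, we see
that $\tau,\dots,\tau^e$ is a basis of $U$ over $\kappa[t]$. Since $A_\kappa$
is free of rank $\deg t$ over $\kappa[t]$, the $A_\kappa$-module $U$ is
finitely generated and torsion free of rank $r$.

Modulo $\pi$, the operator $\Delta_t$ on $M\tau$ is multiplication by $t$ on
$U$. So the map
$$
M\tau\oplus R^e\longrightarrow M\tau,\qquad
(g,c_1,\dots,c_e)\mapsto\Delta_tg+c_1\tau+\cdots+c_e\tau^e
$$
is bijective modulo $\pi$. Both sides are complete and torsion free, so it is
bijective. Thus $C=M\tau/\Delta_t(M\tau)$ is finite and free over $R$, and
$C/\pi C=U/tU$.

Now $\bD=(Q\cap L\tau)/M\tau$. The operator $\Delta_t$ is bijective on $L\tau$
by lemma~\ref{lem-solve}. So for $f\in L\tau$, the condition
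$\Delta_af\in M\tau$ is equivalent to
$\Delta_a(\Delta_tf)\in\Delta_t(M\tau)$. Therefore $\Delta_t$ identifies $\bD$
with the common kernel of the $\Delta_a$ on $C$. In particular $\bD$ is free,
and $C/\bD$ is torsion free. So $\bD/\pi\bD$ embeds in the part of $U/tU$
killed by the kernel $\fP$ of the map $A_\kappa\to\kappa$ induced by $\theta$.
This part is $t\fP^{-1}U/tU$, which has dimension $r$ over $\kappa$.
\end{proof}

\section{Characters of $N^n$ and $J^nE$}

By a \emph{formal character} of $J^nE$ or $N^n$, we mean an additive power
series $\chi$ over $K$ in the Witt coordinates such that
$\chi\circ a=\theta(a)\chi$ for all $a\in A$. The $A$-linear homomorphisms to
$\hG$ are exactly the restricted formal characters.

For $P=\sum_{j=0}^nc_jF^j\in K\{F\}$, put
$$
\chi_P=\frac1\pi\sum_{j=0}^nc_j\,\ell^{\phi^j}(w_j).
$$
Since $\ell$ is additive, equation~(\ref{eq-y}) separates $x_0$ from the other
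variables:
\begin{equation}\label{eq-split}
\chi_P=\frac1\pi(P\ell)(x_0)+\sum_{j=1}^nc_j\Psi_j,
\qquad\text{where}\quad \Psi_j=\frac1\pi\,\ell^{\phi^j}(\pi y_j).
\end{equation}
By~(\ref{eq-shift}), we also have
\begin{equation}\label{eq-equiv}
\phi^*\chi_P=\chi_{FP},\qquad \ff^*\Psi_j=\Psi_{j+1}.
\end{equation}

\begin{proposition}\label{pro-char}
Let $n\geq0$.
\begin{enumerate}
\item The series $\Psi_1,\dots,\Psi_n$ form an $R$-basis of $\Hom_A(N^n,\hG)$.
\item The map $P\mapsto\chi_P$ is an isomorphism of $R$-modules
$$
\{P\in R\{F\}\mid\deg P\leq n,\ P\omega=0\}\longrightarrow\bX_n(E).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Over $K$, the ghost components $w_0,\dots,w_n$ form a system of $\bF_q$-linear
coordinates. So every $\bF_q$-linear series is uniquely a sum $\sum g_j(w_j)$
of series $g_j\in L$. By~(\ref{eq-action}), it is a formal character if and
only if $g_j\vp_a^{\phi^j}=\theta(a)g_j$ for all $j$ and $a$. By
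lemma~\ref{lem-solve} for the Drinfeld module $\vp^{\phi^j}$, whose logarithm
is $\ell^{\phi^j}$, this means $g_j\in K\ell^{\phi^j}$. Thus $P\mapsto\chi_P$
is a bijection from the elements of $K\{F\}$ of degree at most $n$ to the
formal characters of $J^nE$. The same argument, with the coordinates
$\pi y_1,\dots,\pi y_n$, shows that $\Psi_1,\dots,\Psi_n$ is a $K$-basis of the
formal characters of $N^n$.

(1): Each $\Psi_j$ is restricted, by lemma~\ref{lem-F}(1). Its reduction modulo
$\pi$ is a polynomial in $x_1$ with lowest term $x_1^{\hq^{j-1}}$. These
reductions are linearly independent over $\kappa$. So $\sum c_j\Psi_j$ is
restricted if and only if all the $c_j$ lie in $R$.

(2): By~(\ref{eq-split}) and (1), the series $\chi_P$ is restricted if and only
if $c_1,\dots,c_n\in R$ and $P\ell\in\pi M$. The last condition forces
$c_0=(P\ell)_0\in\pi R$. So $\chi_P$ is restricted if and only if $P\in R\{F\}$
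and $P\ell\in\pi M$. Now apply lemma~\ref{lem-F}(3).
\end{proof}

\section{$\bX_\infty(E)$}

\begin{proof}[Proof of theorem~\ref{thm-gen}]
Let $V=R\{F\}\omega\subseteq\bD$. By lemma~\ref{lem-F}(3) and
proposition~\ref{pro-finite}, it is a free $R$-module of some rank $m$ with
$1\leq m\leq r$.

The vectors $\omega,F\omega,\dots$ span the $m$-dimensional space $V/\pi V$. If
one of them lies in the span of its predecessors there, then that span is
$F$-stable and hence is all of $V/\pi V$. So $\omega,\dots,F^{m-1}\omega$ is a
basis of $V/\pi V$, and by Nakayama's lemma it is a basis of $V$. Therefore
$\omega$ is killed by a unique polynomial of the form
\begin{equation}\label{eq-PE}
P_E=F^m-\lambda_{m-1}F^{m-1}-\cdots-\lambda_1F-\lambda_0,
\qquad\lambda_j\in R,
\end{equation}
and by no nonzero polynomial of lower degree.

Each $F^jP_E$ is monic of degree $m+j$ and kills $\omega$. By division with
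remainder, $P_E,FP_E,\dots,F^{n-m}P_E$ is an $R$-basis of the polynomials of
degree at most $n$ which kill $\omega$. Put $\Theta_m=\chi_{P_E}$. By
proposition~\ref{pro-char}(2) and~(\ref{eq-equiv}), the module $\bX_n(E)$ is
zero for $n<m$, and has the basis $\Theta_m,\dots,(\phi^*)^{n-m}\Theta_m$ for
$n\geq m$. Taking the union over $n$, we see that $\Theta_m$ freely generates
$\bX_\infty(E)$ over $R\{\phi^*\}$.
\end{proof}

Note that $\lambda_0\in\pi R$, because $P_E\ell\in\pi M$. Also,
by~(\ref{eq-split}),
\begin{equation}\label{eq-itheta}
i^*\Theta_m=\Psi_m-\lambda_{m-1}\Psi_{m-1}-\cdots-\lambda_1\Psi_1.
\end{equation}
So $\Theta_m$ and $\lambda_1,\dots,\lambda_{m-1}$ are normalized as
in~\cite{BS}, and the constant called $\gamma$ there is $-\lambda_0$.

\section{Ext groups and de Rham cohomology}

\subsection{Extensions and quasi-logarithms}
We use Gekeler's groups of extensions~\cite[section 5]{Ge}, as does~\cite{BS}.
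An extension $G$ of $E$ by $\hG$ can be written as the $\bF_q$-module scheme
$E\times\hG$, with an action of $A$ of the form
\begin{equation}\label{eq-ext}
a\cdot(x,z)=\big(\vp_a(x),\ \theta(a)z+\eta_a(x)\big),\qquad\eta_a\in M\tau.
\end{equation}
Isomorphisms of extensions are the $A$-linear maps $(x,z)\mapsto(x,z+g(x))$
with $g\in M$, and $\Ext(E,\hG)$ is the module of isomorphism classes. The de
Rham cohomology $\HdR(E)=\Ext^\sharp(E,\hG)$ classifies pairs $(G,s)$, where
$s=dz+c\,dx$, with $c\in R$, is a retraction of $\Lie G$ onto $\Lie\hG$. The
$R$-module structures come from the linear structure on the data
$((\eta_a)_a,c)$. In the bottom row of theorem~\ref{thm-crys}, the first map
sends $c\,dx$ to the trivial extension with $s=dz+c\,dx$, and the second
forgets $s$.

For $f\in Q$, let $G_f$ be $E\times\hG$ with the action~(\ref{eq-ext}) for
which the series $z+f(x)$ is $A$-linear, namely $\eta_a=-\Delta_af$. Let
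$s_f=dz+f_0\,dx$ be the differential of this series.

\begin{proposition}\label{pro-dR}
The map $f\mapsto(G_f,s_f)$ induces an isomorphism $\bD\to\HdR(E)$ of
$R$-modules. It takes $\omega$ to the image of $dx\in\Lie(E)^*$.
\end{proposition}

\begin{proof}
The map is $R$-linear, and it sends $\ell$ to the trivial extension with
$s=dz+dx$. For $g\in M$, the map $(x,z)\mapsto(x,z+g(x))$ is an isomorphism
from $(G_f,s_f)$ to $(G_0,s_0)$ if and only if $\Delta_ag=\Delta_af$ for all
$a$ and $g_0=f_0$. By lemma~\ref{lem-solve}, this means $g=f$. So the kernel is
$M$.

Now take any pair $(G,s)$, given by $(\eta_a)_a$ and $c$. Since the actions of
$a$ and $t$ commute, we have $\Delta_t\eta_a=\Delta_a\eta_t$. By
lemma~\ref{lem-solve}, there is an $f\in L$ with $f_0=c$ and
$\Delta_tf=-\eta_t$. Then $\eta_a+\Delta_af$ lies in $L\tau$ and is killed by
$\Delta_t$, so it vanishes. Hence $f\in Q$ and $(G,s)=(G_f,s_f)$.
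\end{proof}

From now on, we identify $\HdR(E)$ with $\bD$. In particular, $F$ acts on it.

\subsection{The $F$-crystal $\bH(E)$}
The map $\Phi$ of~\cite{BS} is induced by $\Psi\mapsto(E_\Psi,s_\Psi)$. Here,
for $\Psi\in\Hom_A(N^n,\hG)$,
$$
E_\Psi=(J^nE\times\hG)\big/\{(i(y),-\Psi(y))\mid y\in N^n\}
$$
is the push-out, whose class is $\partial\Psi$. The retraction $s_\Psi$ is
induced by the projection of $\Lie J^nE$ onto $\Lie N^n$ along the $x_0$-axis.
Since $dw_j=\pi^jdx_j$, this axis is the kernel of the differential of
$\phi\colon J^nE\to J^{n-1}E$. So the construction does not depend on the
coordinate $x$.

By proposition~\ref{pro-char}(1), we can identify $\bY(E)$ with $R\{F\}F$, by
letting $\Psi_j$ correspond to $F^j$. Then $P\in R\{F\}F$ corresponds to
$i^*\chi_P$, and by~(\ref{eq-equiv}) the operator $\ff^*$ becomes left
multiplication by $F$.

\begin{proposition}\label{pro-Phi}
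If $\Psi$ corresponds to $P\in R\{F\}F$, then $(E_\Psi,s_\Psi)$ is the class in
$\bD$ of $f=\pi^{-1}P\ell$.
\end{proposition}

\begin{proof}
We have $f_0=0$, and $f\in Q$ by lemma~\ref{lem-F}(2). Let $b$ be the
coordinate on the factor $\hG$ of $J^nE\times\hG$. Then $x=x_0$ and
$z=b+\Psi(x_1,\dots,x_n)$ are coordinates on $E_\Psi$, and $s_\Psi=dz=s_f$.
By~(\ref{eq-split}), we have $z+f(x)=b+\chi_P$, which is $A$-linear. So
$E_\Psi=G_f$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-crys}]
By theorem~\ref{thm-gen} and~(\ref{eq-equiv}), the $R$-span of
$i^*\phi^*\bX_\infty(E)$ corresponds to the span of the $F^jP_E$ with $j\geq1$.
Therefore
$$
\bH(E)=R\{F\}F\big/R\{F\}FP_E.
$$
This is a left $R\{F\}$-module, so $\ff^*$ acts on it. Since $F^jP_E$ is monic
of degree $m+j$, it is free over $R$ with basis $\Psi_1,\dots,\Psi_m$.

By the universal property of the push-out, $E_\Psi$ splits if and only if
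$\Psi$ extends to a character of $J^nE$. So
$$
\bI(E)=\bY(E)/i^*\bX_\infty(E)=\bH(E)/R\,i^*\Theta_m.
$$
By~(\ref{eq-itheta}), the element $i^*\Theta_m$ is part of a basis of $\bH(E)$.
Hence the top row is exact. The bottom row is exact on the left because $\omega$
is a nonzero element of a free module, and it is exact elsewhere by definition.

Proposition~\ref{pro-Phi} says that the map $\Psi\mapsto(E_\Psi,s_\Psi)$ is
\begin{equation}\label{eq-Phi}
P\longmapsto\pi^{-1}P\omega,
\end{equation}
where division by $\pi$ is unambiguous since $\bD$ is free. This map is
$R\{F\}$-linear and kills $FP_E$. So it induces
$\Phi\colon\bH(E)\to\HdR(E)$, and
$$
\Phi\circ\ff^*=F\circ\Phi.
$$
In particular, $\ff^*$ descends to the image of $\Phi$. The right square
commutes by construction. Finally, $i^*\Theta_m$ corresponds to
$P_E+\lambda_0$, which~(\ref{eq-Phi}) sends to $(\lambda_0/\pi)\omega$. So
$\Phi$ restricts to a map $\Upsilon\colon\bX_m(E)\to\Lie(E)^*$, given by
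$\Upsilon(\Theta_m)=(\lambda_0/\pi)\,dx$.
\end{proof}

\subsection{The image of $\Phi$}
The following complement was not needed above. Its injectivity assertion
recovers the case of Drinfeld modules in a theorem of~\cite{PS2}.

\begin{corollary}\label{cor-inj}
We have $\lambda_0\neq0$, and $\Phi$ is an isomorphism of $F$-crystals from
$\bH(E)$ onto $R\{F\}\cdot\pi^{-1}F\omega\subseteq\HdR(E)$.
\end{corollary}

\begin{proof}
There is an additive map $\sigma\colon K\to K$ with $\sigma(1)=1$,
$\sigma(R)\subseteq R$ and $\sigma(\phi(b)c)=b\sigma(c)$. If $\kappa$ is
perfect, take $\sigma=\phi^{-1}$. In general, lift a basis of $\kappa$ over
$\kappa^\hq$ to elements $u_\alpha\in R$, with $u_1=1$. By completeness, each
$c\in K$ is uniquely a sum $\sum\phi(b_\alpha)u_\alpha$ with $b_\alpha\to0$,
and we put $\sigma(c)=b_1$.

Suppose $\lambda_0=0$, and write $P_E=\sum_{j=1}^mc_jF^j$. Cancelling $\tau^d$
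on the right in $P_E\ell\in M$ gives $\sum c_j(F^{j-1}\ell)^\phi\in M$.
Applying $\sigma$ to the coefficients, we get
$\sum\sigma(c_j)F^{j-1}\ell\in M$. So a monic polynomial of degree $m-1$ kills
$\omega$, which is impossible. Hence $\lambda_0\neq0$. It follows
from~(\ref{eq-PE}) that $F\omega,\dots,F^m\omega$ are linearly independent, and
we conclude by~(\ref{eq-Phi}).
\end{proof}

\section{Computations in small splitting order}

We end by recovering two of the formulas in~\cite{BS}.

First suppose that $E$ has a lift of Frobenius, that is, a series
$\psi\in\tau^d+\pi M$ with $\psi\vp_a=\vp_a^\phi\psi$ for all $a$. Then
$\ell^\phi\psi$ is killed by $\Delta_t$, and so equals $\psi_0\ell$. Therefore
$F\ell-\psi_0\ell=\ell^\phi(\tau^d-\psi)$, which lies in $M$ by
lemma~\ref{lem-F}(1). So $m=1$ and $P_E=F-\psi_0$, and
$$
\Theta_1=\frac1\pi\,\ell^\phi\big(w_1-\psi(x_0)\big).
$$
For the Carlitz module, with $A=\bF_q[t]$ and $\psi=\vp_t=\pi+\tau$, this is
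the character $\pi^{-1}\ell(\pi(x_1-x_0))$ of~\cite[section 8]{BS}.

Next let $A=\bF_q[t]$ and $\vp_t=\pi+a_1\tau+a_2\tau^2$, and suppose $m=2$.
By~(\ref{eq-rec}), we have $\ell_1=a_1/(\pi-\pi^q)$. The coefficient of $\tau$
in $P_E\ell\in\pi M$ is $-\lambda_1-\lambda_0\ell_1$. With $\gamma=-\lambda_0$,
we obtain
$$
\lambda_1\equiv a_1\gamma/\pi\bmod\pi,
$$
which is the relation between these two constants found
in~\cite[section 10]{BS}.

\end{document}
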